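\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,natbib}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title{The Finite-Fuel Spaceship Problem of Bather and Chernoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the control problem posed by Bather and Chernoff in 1967, in which a Brownian motion is steered towards a target with a fixed stock of fuel whose efficiency decays to zero. We allow any dimension, convex radial losses, and log-concave radial rewards such as the indicator of a ball. We prove that the inaction region is a ball whose radius depends continuously on time and fuel, that the value function is a classical solution of the Bellman equation, and that radial Skorokhod reflection is the only optimal control. The proof starts from an optimal stopping recursion for the ratio of the marginal values of fuel and of position. For the quadratic model we also determine the boundary in the limits of scarce and abundant fuel.
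\end{abstract}

\maketitle

\section{Introduction}

Singular stochastic control began with two papers on the guidance of a spaceship. In \cite{BCa} fuel is unlimited but has a price, while in \cite{BCb} it is free but limited. Both describe the optimal policy as reflection at a free boundary and derive approximations of that boundary by partly formal arguments. Related models were studied by \cite{Ry}, \cite{FS} and \cite{Ch}. The link with optimal stopping found in the first paper was made rigorous by \cite{KS84,KS85}, and it has been the main tool of the subject since then.

Finite-fuel problems are well understood in one dimension when a unit of fuel always produces the same displacement: see \cite{BSW}, \cite{CMR}, \cite{Ka} and \cite{EK}, and \cite{BS} for several dimensions. Even then, reflection cannot be taken for granted. With discretionary stopping, \cite{MR} find disconnected waiting regions and boundaries at which the control jumps. For general nonlinear finite-fuel problems, \cite{MS} characterise the value as a viscosity solution, which leaves the form of the optimal policy open.

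Smooth fit and optimal reflection for multi-dimensional states are studied, among others, by \cite{SS89,SS91}, \cite{Kr}, \cite{DF} and, recently, \cite{CQ} and \cite{JKPR}. In these works the directions of control do not change with time. In the spaceship problem they do, because fuel loses its effect as the target approaches. Moreover, the fuel coordinate carries no noise, and the probability of hitting the target is not a concave criterion. To our knowledge, the description of the optimal policy given in \cite{BCb} has remained unproved, even for quadratic loss in dimension one.

\subsection{Model description}
Let $X$ be the current prediction of the vector by which the ship will miss its target. Without corrections $X$ is a Gaussian martingale, which we take to be isotropic. We choose the clock so that it is a Brownian motion $W$. A unit of fuel burnt at time $s$ moves $X$ by $e(s)$ in a direction chosen by the pilot, so that
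\begin{equation}\label{dyn}
X_s=x+W_s-W_t+\int_{[t,s]}e(v)\,\ud\eta_v,\qquad R_s=r-\Lambda_s\ge0,\qquad t\le s<T.
\end{equation}
Here $\Lambda$ is the total variation of the control $\eta$, and $R$ is the remaining fuel. The efficiency $e$ decreases to zero, and the aim is to minimise $\E[g(|X_T|)]$. Early corrections are cheap but rely on poor information; late ones are well informed but expensive. The classical case is $d=1$, $e(t)=T-t$ and $g(\rho)=\rho^2$.

\subsection{Our contribution and methodology}
Theorem \ref{main} gives the shape of the inaction region, continuity of its boundary, smooth fit, and existence, uniqueness and form of the optimal control. Theorem \ref{quad} adds quantitative information in the classical case. We do not obtain a closed formula for the boundary.

When $e$ varies, the derivative of the value $V$ in the direction of control solves an obstacle problem whose source term involves $V$ itself. So the usual reduction to a stopping problem with known data is not available. We consider instead the ratio $Z=-\partial_rV/|\nabla_xV|$. Along a monotone scheme it obeys a stopping recursion with reward $e(t)$. The transition kernel is unknown, but it is always stochastically monotone, and this determines the geometry of the inaction region. A barrier argument then shows that $Z$ leaves its obstacle at a non-degenerate rate. Finally, we bound the slope of the boundary by comparing first derivatives, an idea used analytically by \cite{Ca} and probabilistically by \cite{DS}. The bound makes the boundary strictly transversal to the direction of control. This excludes jumps after the initial time and makes the reflection problem well posed.

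\subsection{Organization of the paper}
Section \ref{s2} states the results. The boundary is constructed in Section \ref{s3} and its regularity is proved in Section \ref{s4}. Section \ref{s5} treats the optimal control and the quadratic model. Two technical proofs are in the Appendix.

\subsection{Frequently used notations}
We put $I=(-\infty,T)$, $\rho=|x|$ and $n(x)=x/|x|$, and we identify radial functions of $x\in\R^d$ with functions of $\rho$. The Brownian semigroup, acting on $x$ only, is $P_\tau$. We write $L=\partial_t+\frac12\Delta_x$, which on radial functions is $\partial_t+\frac12\partial_{\rho\rho}+\frac{d-1}{2\rho}\partial_\rho$, and call $F$ \emph{caloric} if $LF=0$. The parabolic boundary of a box consists of its sides and its final time. Constants $C$ may change from line to line and are locally uniform in $(t,r)\in I\times[0,\infty)$. We use the interior $W^{1,2}_p$ and Schauder estimates, the parabolic Sobolev embedding, the maximum principles and Hopf's lemma as in \cite{Li}.

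\section{The control problem: setting and main results}\label{s2}

\subsection{The control problem}
Let $W$ be a $d$-dimensional Brownian motion on a filtered probability space with the usual conditions. Given $(t,x,r)\in I\times\R^d\times[0,\infty)$, an admissible control is an adapted c\`adl\`ag process $\eta:[t,T)\to\R^d$ with $\eta_{t-}=0$ and total variation $\Lambda\le r$. With $X$ as in \eqref{dyn}, $X_T=X_{T-}$ and $G(x)=g(|x|)$, the value function is
\[
V(t,x,r)=\inf_\eta\E[G(X_T)].
\]
For a function $b>0$ on $I\times[0,\infty)$ we set
\begin{equation}\label{ell}
\ell(t,\rho,r)=\mathrm{Leb}\{\delta\in[0,r]:\ \rho-e(t)\delta\ge b(t,r-\delta)\}.
\end{equation}
For the function $b$ constructed below, this is the fuel used by a radial push which ends when it reaches the boundary or empties the tank.

\begin{definition}\label{refl}
An admissible control is a \emph{reflection at $b$} if $\ud\eta_s=-n(X_{s-})\,\ud\Lambda_s$ and
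\begin{itemize}
\item[(R1)] $\Lambda_t=\ell(t,|x|,r)$ and $\Lambda$ is continuous on $[t,T)$;
\item[(R2)] $|X_s|\le b(s,R_s)$ whenever $R_s>0$;
\item[(R3)] on $(t,T)$, the measure $\ud\Lambda$ is carried by $\{s:|X_s|=b(s,R_s)\}$.
\end{itemize}
\end{definition}

\subsection{Assumptions and main results}
The next two assumptions are in force throughout.

\begin{assumption}[Efficiency]
The function $e:I\to(0,\infty)$ is $C^2$, with $e'<0$ and $e(t)=O(\sqrt{T-t})$ as $t\uparrow T$.
\end{assumption}

\begin{assumption}[Loss]
The function $g:[0,\infty)\to\R$ is non-decreasing and non-constant, and $|g(\rho)|\le C(1+\rho)^m$ for some $m\geq0$. Moreover, either
\begin{itemize}
\item[(a)] $G$ is convex, and then we put $\Phi(v)=v$; or
\item[(b)] $-G$ is non-negative, log-concave and positive near $0$, and then we put $\Phi(v)=-\log(-v)$.
\end{itemize}
\end{assumption}

The choice $g=-\mathbf 1_{[0,a]}$ in (b) amounts to maximising the probability that $|X_T|\le a$. In both cases $G$ is continuous at $0$ and almost everywhere.

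\begin{theorem}[Solution of the finite-fuel problem]\label{main}
There is a continuous function $b:I\times[0,\infty)\to(0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] $V$ is $C^1$ on $I\times\R^d\times[0,\infty)$, and $D^2_xV$ and $\nabla_x\partial_rV$ exist and are continuous. At every point
\[
\min\big\{LV,\ -\partial_rV-e(t)|\nabla_xV|\big\}=0,
\]
and the second entry is positive if and only if $|x|<b(t,r)$.
\item[(ii)] $b$ is locally H\"older continuous in $t$ of every order less than $1/2$. On each compact rectangle there are $K,\theta>0$ such that
\begin{equation}\label{trans}
-K\delta\le b(t,r+\delta)-b(t,r)\le(e(t)-\theta)\delta,\qquad\delta\ge0 .
\end{equation}
\item[(iii)] From every initial state there is exactly one reflection at $b$. It is adapted to the augmented filtration of $W$, and it is the only optimal control.
\end{itemize}
\end{theorem}

\begin{theorem}[The quadratic model]\label{quad}
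Let $d=1$, $e(t)=T-t$ and $g(\rho)=\rho^2$. Then
\[
b(t,r)=\sqrt{T-t}\;\beta\big(r\sqrt{T-t}\big)
\]
for a locally Lipschitz function $\beta:[0,\infty)\to(0,1]$ with $\beta(\infty)=1$. The number $\beta(0)\approx0.764$ is the unique positive root of $\xi m_3'(\xi)=m_3(\xi)$, where $m_3(\xi)=\E|\xi+\mathsf N|^3$ and $\mathsf N$ is standard normal. Finally, there is a constant $\kappa_*\in(0,\infty)$ such that $r^2V(t,x,r)\to\kappa_*$ as $r\to\infty$, locally uniformly in $(t,x)$.
\end{theorem}

The scaling and the use of self-similar solutions as approximations go back to Bather and Chernoff. The content of Theorem \ref{quad} is that these describe the true optimal boundary.

\section{Construction of the optimal boundary}\label{s3}

\subsection{Description of the iterative scheme}
Let $V_n(t,x,r)$ be the infimum of $\E[G(X_T)]$ over the admissible controls which move only at those grid points $T-j2^{-n}$, $j\ge1$, that lie in $(t,T)$. Put
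\[
\cM_sF(x,r)=\min_{|y|\le r}F(x+e(s)y,r-|y|).
\]
Discrete dynamic programming gives $V_n(t)=P_{T-t}G$ for $t\ge T-2^{-n}$, and
\begin{equation}\label{rec}
V_n(t)=P_{s-t}\cM_sV_n(s)\qquad\text{if $s$ is the first grid point after $t$.}
\end{equation}
Every admissible control can be rewritten as a drift. Indeed, let $a_v=\int_{[t,v]}\frac{e(s)}{T-s}\ud\eta_s$. By Fubini's theorem and Minkowski's inequality,
\begin{equation}\label{drift}
\int_t^Ta_v\,\ud v=\int_{[t,T)}e\,\ud\eta,\qquad \|a\|_{L^2(t,T)}\le\int_{[t,T)}\frac{e(s)}{\sqrt{T-s}}\,\ud\Lambda_s\le Cr .
\end{equation}
In particular $X_T$ has a density, by Girsanov's theorem.

\begin{lemma}\label{scheme}
We have $V_n\downarrow V$, so $V$ does not depend on the filtered space. Each $U\in\{V_n,V\}$ is radial, non-decreasing in $\rho$ and non-increasing in $r$. The function $\Phi(U(t,\cdot,\cdot))$ is convex, and
\begin{equation}\label{bounds}
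P_{T-t}\big[g\big((|\cdot|-e(t)r)^+\big)\big]\le U(t,\cdot,r)\le P_{T-t}G .
\end{equation}
\end{lemma}

\begin{proof}
The grids are nested, so $V_n$ decreases, and $V_n\ge V$. Given $\eta$, postpone its increment over each cell $[s-2^{-n},s)$ to the grid point $s$, and discard the increment over the last cell. This uses no more fuel and changes $X_T$ by a uniformly small amount. Since $G$ is a.s.\ continuous at $X_T$, dominated convergence gives $V_n\to V$.

Radial symmetry, monotonicity in $r$ and \eqref{bounds} are clear. If $F$ is non-increasing in $r$ and $\Phi(F)$ is convex, then $\Phi(F(x+e(s)y,r-|y|))$ is convex in $(x,r,y)$, so $\Phi(\cM_sF)$ is convex. The operator $P_\tau$ preserves convexity. It also preserves log-concavity, because marginals of log-concave functions are log-concave \citep{Pr}. Thus convexity follows from \eqref{rec}, and together with symmetry it gives monotonicity in $\rho$.
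\end{proof}

For functions $F$ of this type we have
\[
\cM_sF(\rho,r)=\min\{F(\rho-e(s)\delta,r-\delta):\ 0\le\delta\le r\wedge(\rho/e(s))\}.
\]
Also $\cM_tV(t)=V(t)$, because a control may jump at the initial time.

\subsection{First properties of the value function}
The next result is proved in the Appendix. It shows that \eqref{drift} yields regularity in the fuel variable, even for discontinuous $g$.

\begin{proposition}\label{reg}
For $U\in\{V_n,V\}$, the gradient of $U$ in $(x,r)$ exists on $\R^d\times[0,\infty)$, is bounded by $C(1+|x|)^m$, and is locally Lipschitz in $(x,r)$, locally uniformly in $t$. The function $V$ is locally Lipschitz in $t$, its gradient in $(x,r)$ is locally H\"older in all variables, and $V_n\to V$ locally uniformly. For each $r$, on compact sets,
\begin{equation}\label{LV}
0\le LV\le Cr\qquad\text{a.e.}
\end{equation}
\end{proposition}

From now on we write
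\[
u=\partial_\rho V,\qquad\lambda=-\partial_rV,\qquad w=\lambda-eu,\qquad c(\rho)=\frac{d-1}{2\rho^2},\qquad k=-e'-ec .
\]
Notice that $k$ is non-decreasing in $\rho$. The identity $\cM_tV(t)=V(t)$ gives $w\ge0$. The \emph{inaction region} is the relatively open set $\cC=\{w>0\}$, and $\cC_r$ is its section at fuel level $r$.

\begin{lemma}\label{cal}
The functions $V(\cdot,\cdot,r)$ and $\lambda(\cdot,\cdot,r)$ are caloric in $\cC_r$. Moreover $\lambda>0$ everywhere, and $u>0$ for $\rho>0$.
\end{lemma}

\begin{proof}
At a point of $\cC$ we have $V(t,\rho+e(t)\delta_0,r+\delta_0)<V(t,\rho,r)$ for some $\delta_0>0$. For all large $n$, the same inequality holds for $V_n$ in a fixed neighbourhood of the point. There, the convex function $\delta\mapsto\Phi(V_n(t,\rho+e(t)\delta,r+\delta))$ is non-increasing for $\delta\le0$, so $\cM_tV_n(t)=V_n(t)$. By \eqref{rec}, $V_n$ is then continuous across grid times and caloric in that neighbourhood. Locally uniform limits give the claim for $V$, and then for $\lambda$ by difference quotients.

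By \eqref{bounds} we have $V>g(0)$. Waiting until a time close to $T$, and then jumping to the origin if the fuel suffices, shows that $V\to g(0)$ as $r\to\infty$. Convexity of $\Phi(V)$ in $r$ now forces $\lambda>0$.

By convexity the zero set of $u(t,\cdot,r)$ is an interval $[0,\rho_1]$. We have $\rho_1<\infty$, since $V(t,\cdot,r)$ is not constant by \eqref{bounds}. At $\rho_1$ we have $w=\lambda>0$, so $V$ is caloric, hence analytic in $x$, near that point. This is possible only if $\rho_1=0$.
\end{proof}

By interior estimates, all $(t,x)$-derivatives of $V$ and $\lambda$ are jointly continuous in $\cC$. For $\rho>0$ set $Z=\lambda/u$. Since $LF_\rho=(LF)_\rho+cF_\rho$, in $\cC\cap\{\rho>0\}$ we have
\begin{equation}\label{eqs}
Lu=cu,\qquad Lw=ku,\qquad\cA Z=-cZ,
\end{equation}
where $\cA=\partial_t+\frac12\partial_{\rho\rho}+\mu\,\partial_\rho$ and $\mu=\frac{d-1}{2\rho}+\frac{u_\rho}u$.

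\subsection{The stopping recursion}
We now determine the shape of $\cC$. The last step of the proof is a likelihood-ratio argument of the kind found in \cite{Kl}.

\begin{proposition}\label{mono}
For all $(t,r)$, the function $\rho\mapsto Z(t,\rho,r)$ is non-increasing.
\end{proposition}

\begin{proof}
Each $V_n(t,\cdot,r)$ is analytic and non-constant, so $\partial_\rho V_n>0$ for $\rho>0$, as in Lemma \ref{cal}. We show by backward induction that $Z_n=-\partial_rV_n/\partial_\rho V_n$ is non-increasing in $\rho$. On the last cell $Z_n=0$. Assume the claim at a grid point $s$, and let $F=V_n(s)$, $\tilde F=\cM_sF$ and $e=e(s)$. The function $\tilde F$ is locally Lipschitz with derivatives of polynomial growth. We claim that
\begin{equation}\label{stop}
-\partial_r\tilde F=\max\{Z_n(s),e\}\;\partial_\rho\tilde F
\end{equation}
at each point with $\rho,r>0$ where $\tilde F$ is differentiable. If $Z_n(s)\ge e$ at the point, convexity shows that $\delta=0$ is a minimiser. Then $\tilde F=F$ at the point and $\tilde F\le F$ everywhere, so their gradients agree. If $Z_n(s)<e$, there is a minimiser $\delta_*>0$, and $\tilde F(\rho-e\delta,r-\delta)$ is constant for $0\le\delta\le\delta_*$. This proves \eqref{stop}.

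Let $t\in[s-2^{-n},s)$ and $\tau=s-t$. Let $h(a)$ be the average of $\exp(a\omega_1)$ over unit vectors $\omega\in\R^d$. For a.e.\ $r$, polar coordinates and \eqref{stop} give
\begin{equation}\label{polar}
\begin{aligned}
\partial_\rho V_n(t,\rho,r)&=C_\tau\exp\Big(-\frac{\rho^2}{2\tau}\Big)\int_0^\infty h'\Big(\frac{\rho y}\tau\Big)\nu(\ud y),\\
-\partial_rV_n(t,\rho,r)&=C_\tau\exp\Big(-\frac{\rho^2}{2\tau}\Big)\int_0^\infty h\Big(\frac{\rho y}\tau\Big)\max\{Z_n(s,y,r),e\}\,\nu(\ud y),
\end{aligned}
\end{equation}
where $\nu(\ud y)=y^{d-1}\exp(-y^2/(2\tau))\,\partial_\rho\tilde F(y,r)\,\ud y$. Put $f=h'/h$, and let $\nu_\rho$ be the probability measure proportional to $h(\rho y/\tau)\nu(\ud y)$. Then
\[
Z_n(t,\rho,r)=\frac{\int\max\{Z_n(s,y,r),e\}\,\nu_\rho(\ud y)}{\int f(\rho y/\tau)\,\nu_\rho(\ud y)} .
\]
The function $h$ is even and strictly log-convex, so $f$ is positive and increasing on $(0,\infty)$. For $\rho'>\rho$, the ratio $h(\rho'y/\tau)/h(\rho y/\tau)$ therefore increases with $y$, and $\nu_{\rho'}$ stochastically dominates $\nu_\rho$. Thus the numerator is non-increasing in $\rho$ and the denominator is increasing. By continuity in $r$, the induction step holds for all $r$.

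The convex functions $\Phi(V_n(t))$ converge to a $C^1$ limit, so their gradients converge on $\{r>0\}$. Hence $Z_n\to Z$ there, and the case $r=0$ follows by continuity.
\end{proof}

Since $w=(Z-e)u$, and $w=\lambda>0$ at $\rho=0$, we conclude that
\[
\cC=\{\rho<b(t,r)\}
\]
for a lower semi-continuous function $b$ with values in $(0,\infty]$. If $w(t,\rho,r)=0$, the convex non-increasing function $\delta\mapsto\Phi(V(t,\rho+e(t)\delta,r+\delta))$ has zero derivative at $0$, so it is constant for $\delta\ge0$. In particular,
\begin{equation}\label{ray}
b(t,r+\delta)\le b(t,r)+e(t)\delta,\qquad\delta\ge0,
\end{equation}
and the set in \eqref{ell} is either empty or equal to $[0,\ell]$.

\begin{lemma}\label{finite}
The function $b$ is locally bounded.
\end{lemma}

\begin{proof}
By \eqref{ray} we may take $r=0$, so that $V=P_{T-t}G$. Fix $[t_1,t_2]\subset I$, and a centred ball $B$ of radius $\bar\rho$ on which $G$ is not a.e.\ constant. For $T-t\le1$ we have $P_{T-t}\mathbf 1_B(y)\le C\exp(-|y|)$, so \eqref{bounds} gives
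\[
\int_B\lambda\,\ud x\le\limsup_{\delta\downarrow0}\frac C\delta\int_0^\infty\big[g(y)-g((y-e(t)\delta)^+)\big]y^{d-1}\exp(-y)\,\ud y\le Ce(t),
\]
with $C$ independent of $t$. On the other hand $\liminf_{t\uparrow T}\int_Bu\,\ud x>0$, by Poincar\'e's inequality and because $V(t)\to G$ in $L^1(B)$. Proposition \ref{mono} gives $Z(t,\bar\rho)\le\int_B\lambda/\int_Bu\to0$ as $t\uparrow T$. Choose $T'\in(t_2,T)$ with $Z(T',\bar\rho)\le e(t_2)/2$, and let $M$ bound $Z$ on $[t_1,T']\times[\bar\rho,\infty)$.

The first line of \eqref{polar} holds for $u$, with $\tau=T-t$ and with $\ud g(y)$ in place of $\partial_\rho\tilde F\,\ud y$. Since $h'$ increases, $\mu\ge-\rho/(T-t)$. Let $\cA_0=\partial_t+\frac12\partial_{\rho\rho}-\frac\rho{T-t}\partial_\rho$. As $Z_\rho\le0$, we obtain $\cA_0Z\ge-cZ$ in $\cC_0$.

Suppose that $Z(t_0,\rho_0)>e(t_0)$ for some $t_0\in[t_1,t_2]$ and some large $\rho_0$. Consider
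\[
\xi=\frac{(T-t_0)\rho}{(T-t)\rho_0},\qquad H=Z-\frac{e(t)+e(t_0)}2-4M(\xi-1)^2
\]
on the set $\{t_0\le t\le T',\ |\xi-1|\le\frac12\}$, where $\rho\ge\rho_0/C\ge\bar\rho$. We have $H(t_0,\rho_0)>0$, while $H\le0$ for $t=T'$ and for $|\xi-1|=\frac12$. At a maximum point $Z>e$, so the point lies in $\cC_0$, and $\cA_0H\le0$ there. But $\cA_0\xi=0$, so
\[
\cA_0H\ge\tfrac12|e'|-cM-4M\xi_\rho^2\ge\tfrac12|e'|-C\rho_0^{-2}.
\]
This bounds $\rho_0$ uniformly in $t_0$.
\end{proof}

\section{Regularity of the boundary and of the value function}\label{s4}

\subsection{The obstacle problem}
We write $p=-w_\rho$, and we let $\mathsf d$ be the parabolic distance to the zero set of $w(\cdot,\cdot,r)$.

\begin{proposition}[Smooth fit]\label{obst}
On $\{\rho>0\}$, the function $w(\cdot,\cdot,r)$ is locally in $W^{1,2}_j$ for every $j<\infty$, locally uniformly in $r$, and
\begin{equation}\label{ob}
Lw=ku\,\mathbf 1_{\{w>0\}}\qquad\text{a.e.}
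\end{equation}
The function $p$ is jointly continuous and vanishes on $\{w=0\}$. Locally, $w\le C_\alpha\mathsf d^{1+\alpha}$ for every $\alpha\in(0,1)$.
\end{proposition}

\begin{proof}
Fix $r$. Let $V^\delta(t,\rho)=V(t,\rho+e(t)\delta,r+\delta)$ and $w^\delta=(V-V^\delta)/\delta$. Then $w^\delta$ is locally in $W^{1,2}_\infty$, and $w^\delta\to w$ locally uniformly as $\delta\downarrow0$. The chain rule and \eqref{LV} give $LV^\delta\ge-C\delta$ on compact sets, so $Lw^\delta\le C$ a.e.\ in $\cC_r$. Outside $\cC_r$ we have $w^\delta=0$, hence $Lw^\delta=0$ a.e. Thus $Lw\le C$ in the sense of distributions.

If $\chi$ is smooth and convex, vanishes near $0$, and has $0\le\chi'\le1$, then $L\chi(w)\ge-|ku|$ by \eqref{eqs}. Letting $\chi$ tend to the positive part gives $Lw\ge-C$. The Sobolev estimate follows, and then so does \eqref{ob}. By the Sobolev embedding, $w(\cdot,\cdot,r)$ is bounded in the parabolic H\"older space of order $1+\alpha$. Since $w$ is non-negative and jointly continuous, this gives the remaining claims.
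\end{proof}

\begin{lemma}\label{source}
For a.e.\ $(t,\rho,r)$,
\begin{equation}\label{form}
LV(t,\rho,r)=\int_0^{\ell(t,\rho,r)}(ku)(t,\rho-e(t)\delta,r-\delta)\,\ud\delta .
\end{equation}
Moreover, $k>0$ on $\{w=0\}$.
\end{lemma}

\begin{proof}
Let $A=\partial_r+e(t)\partial_\rho$, so that $AV=-w$. We have $AL=LA+k\partial_\rho$. Hence \eqref{ob} gives $A(LV)=ku\mathbf 1_{\{w=0\}}$ in the sense of distributions on $\{\rho,r>0\}$, and therefore along a.e.\ integral line of $A$. Followed backwards, such a line either enters $\cC$, where $LV=0$, or reaches $r=0$, where $LV\to0$ by \eqref{LV}. Integration gives \eqref{form}.

If $d=1$, then $k>0$ everywhere. If $d\ge2$, then $\{k<0\}=\{\rho<\rho_*(t)\}$ for the $C^1$ function $\rho_*=\sqrt{(d-1)e/(2|e'|)}$. Since $LV\ge0$, formula \eqref{form} forces $\ell=0$ a.e.\ on $\{k<0\}$. Each integral line of $A$ contains at most one point with $w=0=\ell$. So $\{w=0,k<0\}$ is a null set, and $Lw=ku$ on $\{k<0\}$ for a.e.\ $r$, hence for all $r$ by continuity. By Schauder's theory $w$ is a classical solution there. As $Lw<0$, it cannot take its minimum value $0$. Finally, if $w(t,\rho_*(t),r)=0$, Hopf's lemma in the variable $\rho-\rho_*(t)$ gives $p>0$ at that point. This contradicts Proposition \ref{obst}.
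\end{proof}

\subsection{Continuity of the boundary}
For the rest of this section we fix $(t_0,r_0)\in I\times[0,\infty)$ and put $\rho_0=b(t_0,r_0)$. Neighbourhoods are relative to $\{r\ge0\}$.

\begin{proposition}[Non-degeneracy]\label{slope}
There is $\gamma>0$ such that $p\ge\gamma\sqrt w$ near $(t_0,\rho_0,r_0)$. The function $b$ is continuous, and locally H\"older in $t$ of every order less than $1/2$.
\end{proposition}

\begin{proof}
Let $z=Z-e=w/u$ and $y=-z_\rho\ge0$. From \eqref{eqs}, in $\cC$,
\[
\cA z=k-cz,\qquad\cA y=-(\mu_\rho+c)y+c'Z\le|\mu_\rho|\,y .
\]
If $y$ vanished at a point of $\cC$, the strong maximum principle would make $Z(t,\cdot,r)$ constant on $(0,b(t,r))$. But $Z(t,0+,r)=\infty$. So $y>0$ in $\cC\cap\{\rho>0\}$.

By Lemma \ref{source} we can choose $\rho_1\in(0,\rho_0)$, numbers $\tau,\kappa>0$ and a compact neighbourhood $J$ of $r_0$ such that, for $|t-t_0|\le3\tau$ and $r\in J$,
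\[
z(t,\rho_1,r)>0\qquad\text{and}\qquad k(t,\rho)\ge2\kappa\ \text{ for }\rho\ge\rho_1 .
\]
Let $\Omega=\{|t-t_0|\le3\tau,\ \rho\ge\rho_1,\ r\in J,\ 0<z\le\eps\}$. This set is bounded, by Lemma \ref{finite}. The entries of $D^2_xV$ are locally bounded, and they are caloric in $\cC$. The interior gradient estimate and Proposition \ref{obst} therefore give
\[
|u_{\rho\rho}|\le C(1+\mathsf d^{-1})\le C(1+w^{-2/3}),
\]
so that $z|\mu_\rho|\le Cz^{1/3}$ on $\Omega$. Fix $\eps\le\kappa\tau$ so small that $\Omega$ does not meet $\{\rho=\rho_1\}$ and
\[
\cA z\ge\kappa,\qquad z|\mu_\rho|\le\kappa/8\qquad\text{on }\Omega .
\]
Our barrier is
\[
B=\gamma_0\zeta^2\sqrt z,\qquad\zeta=\big(z+\kappa(t_0+2\tau-t)\big)^+ .
\]
We take $\gamma_0>0$ so small that $\gamma_0^2\zeta^4\le\kappa$ on $\Omega$, and $y\ge B$ on the compact set $\Omega\cap\{z=\eps\}$. In $\Omega$ we have $B=0$ for $t=t_0+3\tau$, and $B\to0$ as $z\to0$.

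Suppose that $y<B$ somewhere in $\Omega$. For that value of $r$, the function $y-B$ attains a negative minimum at a point with $z<\eps$, $\zeta>0$ and $t<t_0+3\tau$. At this point $\cA(y-B)\ge0$ and $y^2<B^2\le\kappa z$. Regarded as a function of $(t,z)$, the barrier satisfies
\[
B_z\ge0,\qquad B_t+\kappa B_z=\frac{\kappa B}{2z},\qquad B_{zz}\ge-\frac B{4z^2}.
\]
Hence
\[
\cA B=B_t+B_z\,\cA z+\tfrac12B_{zz}\,y^2\ge\frac{3\kappa B}{8z},\qquad\text{while}\qquad\cA y\le|\mu_\rho|B\le\frac{\kappa B}{8z},
\]
a contradiction. Therefore $y\ge\gamma_0(\kappa\tau)^2\sqrt z$ on $\Omega\cap\{|t-t_0|\le\tau\}$. Since $p=uy-u_\rho z$, the first claim follows.

Integrating the resulting bound on $\partial_\rho\sqrt z$, we get
\[
b(t,r)\le\rho+C\sqrt{w(t,\rho,r)}\qquad\text{for $(t,\rho,r)$ near $(t_0,\rho_0,r_0)$.}
\]
The choice $\rho=\rho_0$ gives upper semi-continuity, and hence continuity, of $b$. The choice $\rho=b(t',r)$, with Proposition \ref{obst}, gives $b(t,r)-b(t',r)\le C|t-t'|^{(1+\alpha)/4}$.
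\end{proof}

\subsection{Lipschitz continuity in the fuel and transversality}
Let $Q_\sigma$ be the open square with centre $(t_0,\rho_0)$ and half-side $\sigma$. Take $\sigma$ and a neighbourhood $J$ of $r_0$ so small that, on the closure of $Q_{3\sigma}\times J$, we have $p\ge\gamma\sqrt w$ and $\rho,k,u>0$. The next lemma adapts a device of \cite{Ca}. Its proof is in the Appendix.

\begin{lemma}\label{comp}
For each $M>0$ there is $\eps>0$ such that the following holds for all $r\in J$. Let $H$ be continuous and locally in $W^{1,2}_2$ on $Q_{2\sigma}\cap\cC_r$, with $H\ge-M$ and $LH\le-1$. Suppose that $H\ge0$ where $w\ge\eps$, and that $\liminf H\ge0$ at every point of $Q_{2\sigma}\cap\partial\cC_r$. Then $H\ge0$ on $Q_\sigma\cap\cC_r$.
\end{lemma}

\begin{proposition}\label{lip}
The inequalities \eqref{trans} hold.
\end{proposition}

\begin{proof}
By compactness it suffices to argue near $(t_0,r_0)$. In $\cC$ the function $Lp=cp-(ku)_\rho$ is bounded near $(t_0,\rho_0,r_0)$. So we can fix $N$ with $L(\pm p-Nw)\le-1$ on $\cC\cap(Q_{3\sigma}\times J)$. Let $C_1$ bound $\Phi''(V)/\Phi'(V)$ on this set. Recall that $w\le p^2/\gamma^2$ and $p(t_0,\rho_0,r_0)=0$. After shrinking $\sigma$ and $J$, we may thus assume that
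\begin{equation}\label{small}
Nw\le p/2,\qquad C_1(2kuw+p^2)\le kp\qquad\text{on }Q_{3\sigma}\times J .
\end{equation}
For $r\in J$ and $0<\delta\le1$ put $D_\delta=[w(\cdot,\cdot,r+\delta)-w(\cdot,\cdot,r)]/\delta$. By Proposition \ref{reg} and \eqref{ob}, there is $M$ such that, on $Q_{3\sigma}\cap\cC_r$,
\[
|D_\delta|\le M,\qquad p+Nw\le M,\qquad LD_\delta\le k\,\frac{u(\cdot,\cdot,r+\delta)-u(\cdot,\cdot,r)}\delta\le M .
\]
Let $\eps$ correspond to $M$ in Lemma \ref{comp}.

\emph{Step 1} (Lower bound). If $K\ge M+1$ and $K\gamma\sqrt\eps\ge2M$, the lemma applies to $H=K(p-Nw)+D_\delta$. Hence $D_\delta\ge-Kp$ on $Q_\sigma\cap\cC_r$.

\emph{Step 2} (Upper bound). Fix $r\in J$. On compact subsets of $Q_{3\sigma}\cap\cC_r$, the first inequality for $LD_\delta$ is an equality when $\delta$ is small. By interior estimates, every sequence $\delta_j\downarrow0$ has a subsequence along which $D_{\delta_j}$ converges there to a classical solution $D$ of $LD=-k\lambda_\rho$. Put $q=ep-D$. Using $\lambda_\rho-eu_\rho=-p$, we find
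\[
Lq=e'p+ecp-e(ku)_\rho+k\lambda_\rho=-2kp-ek_\rho u\le-2kp .
\]
By convexity, $\Phi'(V)w$ is non-increasing along the lines $\delta\mapsto(t,\rho+e(t)\delta,r+\delta)$. The difference quotients of $V$ and $w$ along these lines tend to $-w$ and $-q$, along our subsequence. It follows that $\hat q=q+C_1w^2\ge0$. Moreover, by \eqref{small},
\[
L\hat q\le-kp\le-k\gamma\sqrt w .
\]
There is $\sigma'\in(0,1)$, independent of $r$, such that for every $(t_1,\rho_1)\in Q_{2\sigma}\cap\{w\ge\eps\}$ the box $[t_1,t_1+\sigma']\times[\rho_1-\sigma',\rho_1+\sigma']$ lies in $Q_{3\sigma}\cap\{w\ge\eps/2\}$. For a small fixed $a>0$ we have $L[\hat q+a((\rho-\rho_1)^2+t-t_1)]\le0$ in that box. The minimum principle gives $\hat q(t_1,\rho_1)\ge a\sigma'^2$.

Lemma \ref{comp} now applies to $H=K'\hat q-p-Nw$, with $K'=M/(a\sigma'^2)$, and yields $\hat q\ge p/K'$ on $Q_\sigma\cap\cC_r$. Since $w^2\le p^4/\gamma^4$, we get $q\ge\theta p$, with $\theta=1/(2K')$, on the part of $\cC$ in a smaller neighbourhood of $(t_0,\rho_0,r_0)$. Neither $\theta$ nor this neighbourhood depends on the sequence $(\delta_j)$.

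\emph{Step 3} (Conclusion). At points of $\cC$ near $(t_0,\rho_0,r_0)$, the right Dini derivatives of $w$ in $r$ lie in $[-Kp,(e-\theta)p]$. Hence
\[
\delta\mapsto w\big(t,b(t,r)+(e(t)-\theta)\delta,r+\delta\big)
\]
starts from zero and cannot increase while it is positive. It therefore vanishes for small $\delta$, which is the upper bound in \eqref{trans}. Likewise, for $\rho$ slightly below $b(t,r)$, the function $\delta\mapsto w(t,\rho-K\delta,r+\delta)$ stays positive. This is the lower bound.
\end{proof}

\begin{corollary}\label{class}
Parts (i) and (ii) of Theorem \ref{main} hold. The function $\ell$ is continuous, and Lipschitz in $\rho$ locally uniformly in $(t,r)$. Furthermore, $LV=0$ if and only if $\ell=0$.
\end{corollary}

\begin{proof}
Part (ii) has been proved. By \eqref{trans}, the function $\Gamma(\delta)=b(t,r-\delta)+e(t)\delta$ increases on $[0,r]$ with slope at least $\theta$. The function $\ell(t,\cdot,r)$ is its inverse, extended by $0$ on the left and by $r$ on the right. So $\ell$ is Lipschitz in $\rho$ with constant $1/\theta$, and locally H\"older in all variables.

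The right-hand side of \eqref{form} is therefore locally H\"older, and it vanishes near $x=0$. By continuity, \eqref{form} holds in the sense of distributions for every $r$. Schauder's estimates bound $\partial_tV$ and $D_x^2V$ in local H\"older norms, locally uniformly in $r$, so these derivatives are jointly continuous. The same holds for $\lambda_\rho=eu_\rho-p$ when $\rho>0$, and Lemma \ref{cal} covers $x=0$. The last claim follows from \eqref{form}, because $ku>0$ on $\{w=0\}$.
\end{proof}

\section{The optimal control}\label{s5}

\subsection{Reflection and verification}

\begin{proof}[Proof of Theorem \ref{main}-(iii)]
\emph{Step 1} (Existence and uniqueness of the reflection). It suffices to work on $[t,T']$ with $T'<T$. Choose $a>0$ with $b\ge3a$ on $[t,T']\times[0,r]$. Condition (R1) prescribes the initial jump, after which $\ell=0$. From then on no fuel is used while $|X|\le2a$. We alternate uncontrolled stages, which end when $|X|\ge2a$, with stages which end when $|X|=a$. By continuity of $W$, only finitely many stages can occur.

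Consider a stage of the second kind, starting at a stopping time $\varsigma$. Put $\Lambda'=\Lambda-\Lambda_\varsigma$, $Y=|X|+e\Lambda'$ and $\omega=n(X)$. By It\^o's formula, \eqref{dyn} with a continuous inward radial control is equivalent to
\begin{align*}
\ud Y&=\omega\cdot\ud W+\Big(\frac{d-1}{2(Y-e\Lambda')}+e'\Lambda'\Big)\ud s,\\
\ud\omega&=\frac{(\mathrm{Id}-\omega\omega^\top)\,\ud W}{Y-e\Lambda'}-\frac{(d-1)\,\omega}{2(Y-e\Lambda')^2}\,\ud s .
\end{align*}
Condition (R2) says that $\Lambda'_s\ge\ell(s,Y_s,R_\varsigma)$. Condition (R3) says that equality holds $\ud\Lambda'$-a.e.; here we use that $\ud\Lambda'$ does not charge $\{\Lambda'=0\}$ or $\{\Lambda'=R_\varsigma\}$. By Skorokhod's lemma, the two conditions are equivalent to
\[
\Lambda'_s=\max_{\varsigma\le v\le s}\ell(v,Y_v,R_\varsigma).
\]
By Corollary \ref{class}, this is a non-anticipative functional of $Y$ which is Lipschitz for the supremum norm. After truncation outside $\{Y-e\Lambda'\ge a,\ |\omega|\le2\}$, the system for $(Y,\omega)$ has functional Lipschitz coefficients. It therefore has a unique strong solution \citep[Theorem V.7]{Pt}. We have $|\omega|=1$, because $1-|\omega|^2$ solves a linear equation with zero initial value. Concatenating the stages proves the claim.

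\emph{Step 2} (Verification). Let $\eta$ be admissible. By part (i), It\^o's formula and the growth bound in Proposition \ref{reg}, for $s<T$,
\begin{equation}\label{ito}
\begin{aligned}
\E[V(s,X_s,R_s)]-V(t,x,r)=\E\Big[&\int_t^sLV\,\ud v+\int_t^s\big(\lambda\,\ud\Lambda^c+e\,\nabla_xV\cdot\ud\eta^c\big)\\
&+\sum_{t\le v\le s}\big(V(v,X_v,R_v)-V(v,X_{v-},R_{v-})\big)\Big].
\end{aligned}
\end{equation}
A push in the unit direction $\upsilon$ changes $V$ at the rate
\[
\lambda+e\,\nabla_xV\cdot\upsilon=w+eu\,(1+n\cdot\upsilon)\ge0
\]
per unit of fuel. This rate vanishes exactly when $w=0$ and $\upsilon=-n$. So the three terms in \eqref{ito} are non-negative. Since $G$ is a.s.\ continuous at $X_T$, the bounds \eqref{bounds} and dominated convergence give $\E[V(s,X_s,R_s)]\to\E[G(X_T)]$ as $s\uparrow T$. Thus $\eta$ is optimal if and only if all three terms vanish. They do vanish for the reflection at $b$.

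Conversely, let $\eta$ be optimal. The first term and Corollary \ref{class} give $\ell(v,|X_v|,R_v)=0$ for a.e.\ $v$, and hence for all $v\in[t,T)$ by right-continuity. This is (R2). It also gives $\ell(v,|X_{v-}|,R_{v-})=0$ for $v>t$. By the third term, each jump is radial and runs inside $\{w=0\}$, so it uses at most $\ell(v,|X_{v-}|,R_{v-})$ units of fuel. Hence there are no jumps after time $t$. The jump at $t$ uses exactly $\ell(t,|x|,r)$, because $\ell$ vanishes after it. This is (R1). Finally, the second term gives $\ud\eta=-n(X)\,\ud\Lambda$ and $|X|\ge b$, $\ud\Lambda$-a.e.\ on $(t,T)$. Together with (R2), this yields (R3).
\end{proof}

\subsection{The quadratic model}

\begin{proof}[Proof of Theorem \ref{quad}]
We use $s=T-t$ as time variable, so that $L=-\partial_s+\frac12\partial_{xx}$, and we put $\xi=x/\sqrt s$. Brownian scaling gives $V(a^2s,ax,r/a)=a^2V(s,x,r)$. Hence $b$ has the stated form, and $\beta$ is locally Lipschitz by \eqref{trans}.

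\emph{Step 1} (Scarce fuel). At $r=0$ we have $u=2x$. By scaling, $s^{-3/2}\lambda$ is an even function of $\xi$, and $\lambda$ is caloric for $|\xi|<\beta(0)$. The even solutions of the resulting ordinary differential equation are the multiples $Am_3$. The conditions $w=p=0$ at the boundary read $Am_3(\xi)=2\xi$ and $Am_3'(\xi)=2$, so $\xi m_3'=m_3$ there. The root is unique, because $(\xi m_3'-m_3)'=\xi m_3''>0$.

\emph{Step 2} (The bound $\beta\le1$). We first show by induction that $-\partial_rV_n$ is non-decreasing in $\rho$. In \eqref{stop}, the function $-\partial_r\tilde F$ equals $-\partial_rF$ on an initial interval. Beyond it, it equals $e\,\partial_\rho\tilde F$, which is non-decreasing by convexity and is at least the value of $-\partial_rF$ at the junction. The heat semigroup preserves the class of even functions that increase with $|x|$. In the limit, $\lambda_x\ge0$ for $x\ge0$.

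The function $\varphi=u/\lambda$ is non-decreasing in $x\geq0$, by Proposition \ref{mono}. So $L\varphi=-(\lambda_x/\lambda)\varphi_x\le0$ for $0<x<b$. Define
\[
\psi(s,x)=s^{-1}\xi\exp\big((1-\xi^2)/2\big)\ \text{ for }0\le\xi\le1,\qquad\psi(s,x)=s^{-1}\ \text{ for }\xi\ge1 .
\]
Then $\psi$ is $C^1$, caloric for $\xi<1$, and $L\psi\ge0$ a.e. We compare $\psi(s+\eps,x)$ with $\varphi$ on $\{0<x<b\}$. Both vanish at $x=0$. At $x=b$ we have $\varphi=1/s\ge\psi(s+\eps,x)$. As $s\downarrow0$ we have $b\to0$, so $\psi(s+\eps,x)\to0$ uniformly in this region. The maximum principle and $\eps\downarrow0$ give $\varphi\ge\psi$. Since $\varphi<1/s$ for $x<b$, we obtain $b\le\sqrt s$.

\emph{Step 3} (The value for abundant fuel). We have $V_n(s,x,r')\ge V_n(s,0,r)$ for $r'\le r$, so \eqref{rec} shows that $V(s,0,1)$ is non-decreasing in $s$. Let $\kappa_*>0$ be its supremum. To bound it, start from $0$ at $s=4^J$. At each of the times $s=4^j$, $j=J-1,\dots,1$, return to the origin if this needs at most $2^{-j/2}/3$ units of fuel, and otherwise give up control. The total fuel is less than one, and the loss is at most
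\[
4+\sum_{j\ge1}4^j\,\E\big[(3\mathsf N^2+1)\mathbf 1_{\{3\sqrt3|\mathsf N|>2^{j/2}\}}\big]<\infty .
\]
Thus $\kappa_*<\infty$. Since $r^2V(s,0,r)=V(sr^2,0,1)$, and
\[
V(s,0,r)\le V(s,x,r)\le V(s,0,r-|x|/s)\qquad\text{for }r\ge|x|/s,
\]
we get $r^2V\to\kappa_*$ locally uniformly. Convexity in $r$ then gives $r^3\lambda\to2\kappa_*$, also locally uniformly.

\emph{Step 4} (The boundary for abundant fuel). For $x>0$ we have $V(s,x+s\delta,r+\delta)\le V(s,x,r)$, with equality when $w(s,x,r)=0$. So $u$ is constant along the segment in \eqref{form}, and $LV=u\ell$. This is non-decreasing in $x>0$, so $Lu\ge0$ there in the sense of distributions.

Let $\hat u=r^3u/(2\kappa_*)$ and fix $\eps\in(0,1)$. By Step 3 and $w\geq0$, we have $\hat u\le(1+o(1))/s$ on $\{\eps\le s\le1,\ 0\le\xi\le1\}$ as $r\to\infty$. In this region the function
\[
\psi_\eps=\psi+2\sqrt\eps\,s^{-3/2}(1-\xi^2)\exp(-\xi^2/2)
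\]
is caloric and non-negative, and it is at least $1/s$ for $\xi=1$ and for $s=\eps$. Since $\hat u=0$ at $\xi=0$, the maximum principle gives $\hat u\le(1+o(1))\psi_\eps$. Letting $r\to\infty$ and then $\eps\downarrow0$, we find $\limsup_{r\to\infty}\varphi(1,x,r)\le\psi(1,x)<1$ for $0<x<1$. Hence $\beta(r)>x$ for all large $r$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{reg}]
\emph{Step 1} (Space and fuel). We absorb a change of the initial state into the Brownian motion, in the manner of \cite{Bi}. Let $r>0$, let $\eta$ be a control allowed in the definition of $U(t,x,r)$, and let $a$ be as in \eqref{drift}. Take $r'\ge0$ and $\zeta=(x'-x,r'-r)$ with $|\zeta|\le1$, and put
\[
\vartheta_v=\frac{x'-x}{T-t}+\frac{r'-r}r\,a_v .
\]
Under the measure with density $\mathcal E=\exp(\int_t^T\vartheta\cdot\ud W-\frac12\int_t^T|\vartheta|^2\ud v)$, the process $W-\int\vartheta\,\ud v$ is a Brownian motion. With this Brownian motion, the control $(r'/r)\eta$ leads from $(x',r')$ to the same terminal point $X_T$. Hence $U(t,x',r')\le\E[G(X_T)\mathcal E]$.

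We can write $\int_t^T\vartheta\cdot\ud W=\zeta\cdot\Xi$, where $\Xi$ does not depend on $\zeta$ and is the terminal value of a martingale. By \eqref{drift}, the bracket of this martingale is bounded by a constant independent of $r$ and $\eta$. Therefore $\|\mathcal E-1-\zeta\cdot\Xi\|_{L^2}\le C|\zeta|^2$. Along a minimising sequence of controls we may assume that $\E[G(X_T)\Xi]$ converges to a vector $\pi$, with $|\pi|\le C(1+|x|)^m$. Then
\[
U(t,x',r')\le U(t,x,r)+\pi\cdot\zeta+C(1+|x|)^m|\zeta|^2 .
\]
So $U(t)$ is locally Lipschitz and semi-concave, with constants that stay bounded as $r\downarrow0$. It is continuous at $r=0$ by \eqref{bounds}. It is also locally semi-convex, because $\Phi(U)$ is convex and, in case (b), $U$ is locally bounded away from $0$. A function which is both semi-concave and semi-convex has a Lipschitz gradient. This proves the first assertion.

\emph{Step 2} (Time). On functions that are non-increasing in $r$ we have
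\[
\cM_t\le\cM_v\le\mathrm{Id}\ \ (v\ge t),\qquad\cM_tP_\tau\ge P_\tau\cM_t,\qquad\cM_t\cM_t=\cM_t .
\]
For $t<s$, the recursion \eqref{rec} and $n\to\infty$ therefore give
\[
P_{s-t}\cM_tV(s)\le V(t)\le P_{s-t}V(s).
\]
Since $\cM_sV(s)=V(s)$, Step 1 yields $\cM_tV(s)\ge V(s)-C(1+|x|)^m(e(t)-e(s))r$. Thus, locally,
\[
0\le P_{s-t}V(s)-V(t)\le Cr(s-t).
\]
Step 1 also gives $|P_{s-t}V(s)-V(s)|\le C(s-t)$ locally. These two estimates imply Lipschitz continuity in $t$, and \eqref{LV}. By interpolation, the gradient in $(x,r)$ is locally $\frac12$-H\"older in $t$.

Finally, $V_n$ is upper semi-continuous, because its left limit at a grid time $s$ is $\cM_sV_n(s)\le V_n(s)$. It decreases to the continuous function $V$, so the convergence is locally uniform by Dini's theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{comp}]
Extend $H^-$ by zero to $Q_{2\sigma}$. The extension is continuous, it is bounded by $M$, and $LH^-\ge0$. It vanishes outside $\{0<w<\eps\}$. Since $p\ge\gamma\sqrt w$, each time section of that set has length at most $2\sqrt\eps/\gamma$. The local maximum principle for subsolutions gives
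\[
\sup_{Q_{3\sigma/2}}H^-\le C\|H^-\|_{L^2(Q_{2\sigma})}\le CM\eps^{1/4}.
\]
Suppose that $H(t_1,\rho_1)<0$ at a point of $Q_\sigma$. Let $S=[t_1,t_1+\sigma/2]\times[\rho_1-\sigma/2,\rho_1+\sigma/2]$ and $\chi=a((\rho-\rho_1)^2+t-t_1)$. Here $a>0$ depends only on $d$ and $Q_{2\sigma}$, and is chosen so that $L\chi\le1$. Then $L(H^--\chi)\ge0$ on $S\cap\{H^->0\}$, and $H^--\chi\le0$ on the rest of $S$. If $CM\eps^{1/4}\le a\min\{\sigma/2,\sigma^2/4\}$, then $H^--\chi\le0$ on the parabolic boundary of $S$ as well. The maximum principle gives $H^-(t_1,\rho_1)\le0$, a contradiction.
\end{proof}

\end{document}
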